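# Treewidth in Modal Satisfiability: A Trichotomy for Horn Frame Classes, with Tight Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Praveen showed that modal satisfiability, parameterized by incidence treewidth $w$ and modal depth $d$, is fixed-parameter tractable (FPT) over all frames and W[1]-hard over transitive frames. He asked for a general classification. We give one for all frame classes defined by equality-free universal Horn sentences. Satisfiability is FPT in $w$; or it is FPT in $w+d$ but NP-hard for constant $w$; or it is NP-hard for constant $w$ and $d$. Which case holds is decidable.

We also sharpen each of Praveen's main results. Over all frames, the optimal parameter dependence under the Exponential Time Hypothesis is a tower of exactly $d+1$ twos with $w\pm O(1)$ on top. Over transitive frames, the problem is PSPACE-complete already for $w=1$ and $d=2$. Over every class of Euclidean frames, it is solvable in time $2^{O(2^w)}n$.

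## 1. Introduction

A *modal CNF formula* is a conjunction of clauses, and a *clause* is a disjunction of literals. A *literal* is a variable, a negated variable, or a *modal literal*: $\Box C$ with $C$ a clause, or $\Diamond\psi$ with $\psi$ a modal CNF formula.

The *incidence graph* $G(\phi)$ of [15] has a vertex for each variable, each occurrence of a clause, and each occurrence of a modal literal. A clause is adjacent to the variables and modal literals that form its disjuncts. A modal literal is also adjacent to the clauses of its body. The treewidth and pathwidth of $\phi$ are those of $G(\phi)$.

Throughout, $n$ is the length of $\phi$, and $w,d\ge1$ bound its treewidth and modal depth. For a fixed class $\mathcal C$ of frames, $\mathrm{SAT}(\mathcal C)$ asks whether $\phi$ holds at some world of a model on a frame in $\mathcal C$. Hidden constants may depend on $\mathcal C$. Put $\exp_0(x)=x$ and $\exp_{j+1}(x)=2^{\exp_j(x)}$. The Exponential Time Hypothesis (ETH) [7] implies that 3-SAT on $N$ variables has no $2^{o(N)}$-time algorithm.

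We write K, T, KB, KTB, K4 and S4 for the classes of all, reflexive, symmetric, reflexive symmetric, transitive, and reflexive transitive frames.

### Previous results

Praveen [15] proved the following.

* Over K and T, satisfiability is FPT in $w+d$. The algorithm uses Courcelle's theorem and has a tower of exponentials of height $O(d)$.
* Over K4, it is W[1]-hard parameterized by pathwidth, even for $d=2$. This leaves open whether it is polynomial for each fixed width and depth.
* Over Euclidean frames, with any combination of reflexivity, symmetry and transitivity, it is FPT in $w$.

He asked whether the last result extends to arbitrary classes of Euclidean frames. He also asked for a classification in the style of Hemaspaandra and Schnoor [6]. By [6] and Michaliszyn, Otop and Kieroński [12], unrestricted satisfiability over a nontrivial Horn class is NP-complete or PSPACE-complete.

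Achilleos, Lampis and Mitsou [1] showed that for one-variable formulas over K, a tower of height $d-5$ does not suffice unless P = NP. As noted in [15], this rules out an FPT algorithm in $w$ alone. Lück, Meier and Schindler [10] extended Praveen's FPT and W[1]-hardness results to temporal logics. To our knowledge, these are the best previous bounds for these parameters.

### New results

A *Horn class* $\mathcal C$ consists of the frames satisfying a finite set $\Phi$ of universally quantified implications
$$R(x_1,y_1)\wedge\dots\wedge R(x_m,y_m)\to H\qquad(m\ge0),$$
where $H$ is $\bot$ or has the form $R(x,y)$. The *closure* $\mathrm{cl}(F)$ of a frame $F$ is obtained by repeatedly adding the edges demanded by the implications with $H\ne\bot$.

Regard $\mathbb Z$ as the frame with edges $i\to i+1$. Its closure is translation invariant. Hence there is a set $D\ni1$ such that the closure is the frame $\mathbb Z_D$ in which $i\to j$ iff $j-i\in D$. Call $\mathcal C$

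* **local** if $\mathbb Z_D\in\mathcal C$ and $D\subseteq\{-1,0,1\}$;
* **forward** if $\mathbb Z_D\in\mathcal C$, $D\subseteq\{0,1,2,\dots\}$, and $D$ contains some $p\ge2$;
* **collapsing** otherwise.

Thus K, T, KB and KTB are local, K4 and S4 are forward, and the Euclidean frames are collapsing.

A local or forward class is *branching* if, for every finite tree $T$, each edge of $\mathrm{cl}(T)$ joins two nodes on a common branch. Trees are always directed away from the root. The six named classes are branching.

**Theorem 1 (trichotomy).** Let $\mathcal C$ be a Horn class.

* **(a)** If $\mathcal C$ is collapsing, $\mathrm{SAT}(\mathcal C)$ is solvable in time $\exp_h(w)\cdot n$ for a constant $h$, whatever the modal depth.
* **(b)** If $\mathcal C$ is local, it is solvable in time $\exp_{d+1}(w+2)^{O(1)}\cdot n$. With unbounded modal depth, it is NP-hard for pathwidth at most 8.
* **(c)** If $\mathcal C$ is forward, it is NP-hard for constant pathwidth and constant modal depth.

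For branching classes, NP-hardness in (b) and (c) strengthens to PSPACE-hardness. Which of (a), (b), (c) applies is decidable from $\Phi$.

**Theorem 2 (the exact tower).** Let $\mathcal C$ be local and branching, for example K, T, KB or KTB. Fix $d$.

* For $d=1$, $\mathrm{SAT}(\mathcal C)$ is solvable in time $2^{O(2^w)}n$. Under ETH it is not solvable in time $2^{o(2^w)}n^{O(1)}$.
* For $d\ge2$, it is solvable in time $O(\exp_{d+1}(w+3)\cdot n)$. Under ETH it is not solvable in time $\exp_{d+1}(w-6)\cdot n^{O(1)}$.

**Theorem 3 (exact thresholds for transitive frames).** Fix $w,d\ge1$.

* $\mathrm{SAT}(\mathrm{K4})$ is PSPACE-complete if $d\ge2$, and solvable in linear time otherwise.
* $\mathrm{SAT}(\mathrm{S4})$ is PSPACE-complete if $w\ge2$ and $d\ge2$, and solvable in linear time otherwise.

Both problems are also PSPACE-complete for pathwidth at most 10 and modal depth 2.

**Theorem 4 (all Euclidean classes).** For every class $\mathcal E$ of Euclidean frames, $\mathrm{SAT}(\mathcal E)$ is solvable in time $2^{O(2^w)}n$. If the clusters in $\mathcal E$ have bounded size, time $2^{O(w)}n$ suffices. Otherwise ETH excludes time $2^{o(2^w)}n^{O(1)}$.

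Every normal extension of the logic K5 has the finite model property [14], so Theorem 4 covers all of them. Theorems 1 and 4 answer the two questions of [15] mentioned above.

**Sources of ideas.** Horn closures of trees, and the distinctions between long and short edges and between branching and non-branching classes, come from [6, 12]. Our gluing step is a variant of the bisimulation products used to prove interpolation; see [2]. The reductions build on Ladner's encoding of quantifiers [9] and on the encoding of variables by modal formulas in [1]. The hardness at treewidth 1 and 2 in Theorem 3 is a short deduction from a theorem of Chagrov and Rybakov [4].

## 2. Preliminaries

A *rooted frame* is a frame with a distinguished world, at which formulas are evaluated. We use the following observation twice.

**(P)** Suppose an induced subgraph $H$ of $G$ has a path decomposition of width $k$. Suppose each component of $G-H$ has pathwidth at most 1 and has all its neighbours in one bag. Then $G$ has pathwidth at most $k+2$.

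Indeed, for each component, repeat that bag and add the bags of the component to the copies.

### Flattening

Call variables and occurrences of modal literals *atoms*. Then $G(\phi)$ is bipartite between clauses and atoms. Regard every atom as a propositional variable. For each edge $Cv$ define a formula $\alpha_{Cv}$ in the single variable $v$:

* if $v$ is a variable of $\phi$, it is the disjunction of the literals of $C$ on $v$;
* if $v$ is a box literal or diamond literal of $C$, it is $\Box v$ or $\Diamond v$, respectively;
* if $C$ is a clause of the body of $v$, it is $\neg v$.

Put $\hat C=\bigvee_v\alpha_{Cv}$. Let $\ell(C)$ be the number of modal operators above $C$, and call $C$ a *top clause* if $\ell(C)=0$. For $h\ge1$ define
$$\hat\phi=\bigwedge_C\Box^{\ell(C)}\hat C,\qquad 
\phi^{(h)}=\bigwedge_{\ell(C)=0}\hat C\ \wedge\bigwedge_{\ell(C)>0}\ \bigwedge_{j=1}^h\Box^j\hat C .$$
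These are modal CNF formulas of depth at most $d$ and $h+1$, respectively.

**Lemma 5.**

1. The formulas $\phi$ and $\hat\phi$ are satisfiable on the same rooted frames.
2. The same holds for $\phi$ and $\phi^{(h)}$ among frames with $R^j\subseteq R\cup\dots\cup R^h$ for all $j\ge1$.
3. If $\phi$ has pathwidth $k$, then $\phi^{(h)}$ has pathwidth at most $h(k+1)+1$.

*Proof.* Given a model of $\phi$, make each new variable true exactly where the body of its modal literal holds. Then $\hat C$ holds at the root for top clauses, and everywhere for the other clauses. So $\hat\phi$ and $\phi^{(h)}$ hold.

Conversely, suppose $\hat\phi$ holds. We prove the following by downward induction on $\ell(C)$. Let $x$ end a walk of length $\ell(C)$ from the root. If $C$ is a top clause, or the atom directly above $C$ is true at $x$, then $C$ holds at $x$.

Indeed, $\hat C$ holds at $x$, so some disjunct of one of the first two kinds does. For the first kind we are done. For $\Box v$ or $\Diamond v$, apply the induction hypothesis to the clauses of the body of $v$ at the relevant successors. Taking $\ell(C)=0$ proves (1). On the frames in (2), $\phi^{(h)}$ implies $\hat\phi$, which proves (2).

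The graph $G(\phi^{(h)})$ arises from $G(\phi)$ by taking $h$ copies of each non-top clause, subdividing some edges, and attaching pendant paths. Copying gives width at most $h(k+1)-1$, and (P) then gives (3). ∎

### Horn closure

**Lemma 6.** If $f:F\to F'$ is a homomorphism and $F'\in\mathcal C$, then $\mathrm{cl}(F)\in\mathcal C$, and $f$ is a homomorphism $\mathrm{cl}(F)\to F'$.

*Proof.* The relation $\{(x,y):f(x)R'f(y)\}$ contains the edges of $F$. It satisfies $\Phi$, because $\Phi$ is universal and equality-free. So it contains the edges of $\mathrm{cl}(F)$. Implications with head $\bot$ pass to subrelations. ∎

If $\mathbb Z_D\in\mathcal C$, apply this to the depth function of a tree $T$:

**(H)** $\mathrm{cl}(T)\in\mathcal C$, and every edge of $\mathrm{cl}(T)$ changes depth by an element of $D$.

**Lemma 7.**

1. If $\mathbb Z_D\notin\mathcal C$, the lengths of walks in frames of $\mathcal C$ are bounded.
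2. For each $a\in D$ there is $c\ge1$ with the following property. Every walk $x_{-c},\dots,x_{|a|+c}$ in a frame of $\mathcal C$ has $x_0Rx_a$ if $a\ge0$, and $x_{|a|}Rx_0$ if $a<0$.
3. If $\mathcal C$ is collapsing and $\mathbb Z_D\in\mathcal C$, then $p,-q\in D$ for some $p\ge2$ and $q\ge1$.
4. It is decidable whether $\Phi$ defines a local, forward or collapsing class.

*Proof.* A derivation of an edge, or of $\bot$, from $\mathbb Z$ uses only a finite interval. A walk is a homomorphism from an interval. So Lemma 6 gives (1) and (2).

In (3), $D$ contains a negative number and a number $a$ with $|a|\ge2$. The map $i\mapsto ai$ is a homomorphism $\mathbb Z\to\mathbb Z_D$. By Lemma 6 it preserves the edge $0\to a$, so $a^2\in D$.

For (4), first observe that $D$ is eventually periodic in the forward case. Let $a,p\in D$ with $p\ge2$. The map that fixes each $i\le0$ and sends each $i\ge1$ to $i+a-1$ is a homomorphism $\mathbb Z\to\mathbb Z_D$. It preserves $0\to p$, so $a+p-1\in D$.

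For finite $D'$, or eventually periodic $D'\subseteq\mathbb N$, the statement $\mathbb Z_{D'}\models\Phi$ is a sentence of Presburger arithmetic, hence decidable. The class is local iff this statement holds for some $D'$ with $1\in D'\subseteq\{-1,0,1\}$.

If the class is not local, run two searches in parallel. One looks for an eventually periodic $D'\subseteq\mathbb N$ with $1\in D'$ and $\mathbb Z_{D'}\models\Phi$. The other looks for a derivation, from $\mathbb Z$, of $\bot$ or of a backward edge. The first succeeds exactly in the forward case, and the second exactly in the collapsing case. ∎

## 3. Dynamic programming over types

Let $\mathcal P$ be a class of rooted frames. A *labelling* maps the worlds of a frame to a finite alphabet. In particular, a valuation of finitely many variables is a labelling.

A *type system* assigns a type $\mathrm{tp}(F,\lambda)$ to each labelled frame with $F\in\mathcal P$. For each relation $\rho\subseteq\Sigma_0\times\Sigma_1\times\Sigma_2$ between alphabets, it declares some triples of types *$\rho$-compatible*. We require three properties.

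* **(T1)** Equal types remain equal when both labellings are composed with the same map of alphabets. Valuations of equal type satisfy the same formulas of depth at most $d$.
* **(T2)** If three labellings of one frame form a triple in $\rho$ at every world, their types are $\rho$-compatible.
* **(T3)** Suppose the types of $(F_i,\lambda_i)$, $i=0,1,2$, are $\rho$-compatible. Then there are $F\in\mathcal P$ and maps $f_i:F\to F_i$ such that $(\lambda_if_i(x))_i\in\rho$ for every world $x$, and $\mathrm{tp}(F,\mu f_i)=\mathrm{tp}(F_i,\mu)$ for *every* labelling $\mu$ of $F_i$.

The system has *cost* $Q\ge2^w$ if, for alphabets of size at most $2^{w+1}$, each of the following takes time $Q^{O(1)}$: listing a finite representative of each type, finding the type of a relabelled representative, and testing compatibility.

**Proposition 8.** Given a type system of cost $Q$ and a tree decomposition of $G(\phi)$ of width $w$ with $O(n)$ bags, satisfiability over $\mathcal P$ can be decided in time $Q^{O(1)}n$.

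*Proof.* Reject if there is an empty top clause. Otherwise every vertex has an edge. For an edge $g=Cv$, let $z_g$ be a new variable, or the constant $\top$ if $g$ is the only edge at $C$. Put
$$\varepsilon_g=\Box^{\ell(C)}(z_g\to\alpha_g).$$
This formula has depth at most $d$. Say that a valuation *covers* $C$ if at every world $z_g$ holds for some edge $g$ at $C$.

The formula $\hat\phi$ is satisfiable on a rooted frame iff some valuation on that frame satisfies every $\varepsilon_g$ and covers every clause. Such a valuation clearly satisfies $\hat\phi$. For the converse, make $z_g$ false exactly at those ends of walks of length $\ell(C)$ from the root where $\alpha_g$ fails.

*Tables.* Attach each edge of $G(\phi)$ as a leaf to a bag containing its ends. Duplicate bags, prune, and suppress nodes with one child. This gives a rooted binary tree whose leaves are the edges.

Let $E_t$ be the set of edges below a node $t$. Let $B_t$ be the set of vertices with edges both inside and outside $E_t$. Each $B_t$ lies in a bag, so $|B_t|\le w+1$.

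A *partial solution* for $t$ is a frame in $\mathcal P$ with a valuation of the atoms incident with $E_t$ and of the variables $z_g$ for $g\in E_t$. It must satisfy $\varepsilon_g$ for all $g\in E_t$, and cover each clause whose edges all lie in $E_t$.

Its *interface* is a labelling over $\{0,1\}^{B_t}$. The bit of an atom is its truth value. The bit of a clause is the disjunction of the $z_g$ over its edges in $E_t$.

Let $S_t$ be the set of types of interfaces of partial solutions. By Lemma 5, $\phi$ is satisfiable iff this set is nonempty at the top node.

*Leaves.* List the types of valuations of the at most two variables of $\varepsilon_g$. Keep those satisfying $\varepsilon_g$, and relabel them to interfaces. This is correct by (T1). Up to renaming there are only constantly many formulas $z_g\to\alpha_g$. So the values of $\Box^j(z_g\to\alpha_g)$ on all representatives can be precomputed for $j=0,1,\dots,n$ in time $Q^{O(1)}n$.

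*Inner nodes.* Let $t$ have children $t_1,t_2$, and note that $B_t\subseteq B_{t_1}\cup B_{t_2}$. Let $\rho$ consist of the triples of bit vectors over $B_t,B_{t_1},B_{t_2}$ with these two properties.

* Each atom has the same bit wherever it appears.
* For each clause in $B_{t_1}\cup B_{t_2}$, the disjunction of its bits at the children equals its bit at $t$ if it belongs to $B_t$, and equals 1 otherwise. A bit missing at a child counts as 0.

We claim that a type $\tau$ belongs to $S_t$ iff $(\tau,\tau_1,\tau_2)$ is $\rho$-compatible for some $\tau_1\in S_{t_1}$ and $\tau_2\in S_{t_2}$.

A partial solution for $t$ restricts to partial solutions for the children, so (T2) gives one direction.

For the other, apply (T3) to a representative $(F_0,\lambda_0)$ of $\tau$ and to the interfaces of two partial solutions of types $\tau_1,\tau_2$. Pull their full valuations back to $F$ along $f_1$ and $f_2$. The variables they share are atoms in $B_{t_1}\cap B_{t_2}$, where they agree by the definition of $\rho$. So they combine into one valuation.

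This valuation satisfies every $\varepsilon_g$ with $g\in E_t$, by (T3) and (T1). Clauses with all their edges below one child remain covered, because covering is a condition on single worlds. Any other clause with all its edges in $E_t$ lies in $(B_{t_1}\cap B_{t_2})\setminus B_t$, and is covered by the definition of $\rho$. Finally, the interface is $\lambda_0f_0$, which has type $\tau$. This proves the claim.

Each of the $O(n)$ tables is therefore computed in time $Q^{O(1)}$. ∎

An optimal tree decomposition can be found in time $2^{O(w^3)}n$ [3], and one of width at most $2w+1$ in time $2^{O(w)}n$ [8]. We use the second only for the single-exponential bound in Theorem 4.

## 4. Algorithms for Horn classes

In a labelled frame, let $\mathrm{tp}_0(x)$ be the label of $x$. Let $\mathrm{tp}_{j+1}(x)$ consist of the label and the set $\{\mathrm{tp}_j(y):xRy\}$ of *successor types*. Let $\mathrm{tp}_\infty(x)$ be the bisimulation class of $x$. This too determines a label and a set of successor types. We put $\infty-j=\infty$.

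Let $\mathcal P$ consist of the frames of $\mathcal C$ with any choice of root. We use the $e$-type of the root, where **$e=d$ if $\mathcal C$ is local and $e=\infty$ if $\mathcal C$ is collapsing**. Property (T1) is standard.

**Lemma 9.** Let $T$ be a tree, $f:T\to F\in\mathcal P$ a root-preserving homomorphism, and $\mu$ a labelling of $F$. Suppose that for every node $x$ of depth $j<e$ and every successor $y$ of $f(x)$, some child $x'$ of $x$ satisfies
$$\mathrm{tp}_{e-j-1}(f(x'))=\mathrm{tp}_{e-j-1}(y).$$
Then $\mathrm{cl}(T)\in\mathcal C$, and $(\mathrm{cl}(T),\mu f)$ has the same $e$-type as $(F,\mu)$.

*Proof.* By Lemma 6, $\mathrm{cl}(T)\in\mathcal C$ and $f$ preserves its edges. If $e=\infty$, the relation "$f(x)$ is bisimilar to $y$" is therefore a bisimulation between the two labelled frames.

If $e=d$, we show by induction on $m$ that $\mathrm{tp}_m(x)=\mathrm{tp}_m(f(x))$ whenever $\mathrm{depth}(x)+m\le d$. The labels agree. By (H) and locality, a successor of $x$ in $\mathrm{cl}(T)$ has depth at most $\mathrm{depth}(x)+1$. By induction it has the same $(m-1)$-type as its image, which is a successor of $f(x)$. Conversely, by the hypothesis and induction, each successor of $f(x)$ has the same $(m-1)$-type as some child of $x$. ∎

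Given $\rho$, let $Z$ be the largest set of triples of types of equal depth with the following properties.

* The three labels form a triple in $\rho$.
* Each successor type of any coordinate extends to a triple in $Z$ made of successor types of the respective coordinates.

Call the triples in $Z$ $\rho$-compatible. Repeated deletion computes $Z$ in time polynomial in the number of types.

**Lemma 10.** This is a type system.

*Proof.* In the situation of (T2), the triples of types taken at a common world have both properties above. So they lie in $Z$.

For (T3), let $T$ be the tree of finite sequences $\bar x^0,\dots,\bar x^j$ of triples from $F_0\times F_1\times F_2$, with $j\le e$, such that:

* in each coordinate the sequence is a walk from the root;
* for each $m$, the $(e-m)$-types of the worlds in $\bar x^m$ form a triple in $Z$.

Let $f_i$ return coordinate $i$ of the last triple. It is a homomorphism, and the labels at each node form a triple in $\rho$. By the definition of $Z$, if $x$ has depth less than $e$, then every successor of $f_i(x)$ equals $f_i(x')$ for some child $x'$ of $x$. So Lemma 9 applies to $f_i$ with every labelling $\mu$. Take $F=\mathrm{cl}(T)$. ∎

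### Local classes

Put $k=w+1$. The number of formally possible $j$-types is at most $t_j$, where $t_0=2^k$ and $t_{j+1}=2^{k+t_j}$. We have
$$t_j+k+1\le\exp_{j+1}(k+1).$$
This is clear for $j=0$, and the induction step is $t_{j+1}+k+1\le2t_{j+1}=2^{t_j+k+1}$.

It remains to find the $d$-types that occur in $\mathcal C$. Unfold a formal type $\tau$ into a labelled tree $T_\tau$, with one child for each successor type. This tree has at most $t_d$ nodes, because $1+t_j^2\le t_{j+1}$.

If $\tau$ occurs on $F\in\mathcal P$, choosing successors of the prescribed types gives a homomorphism $T_\tau\to F$ as in Lemma 9. Hence $\tau$ occurs iff $\mathrm{cl}(T_\tau)$ belongs to $\mathcal C$ and has type $\tau$. This test takes time polynomial in $t_d$ and supplies a representative.

The cost is therefore at most $\exp_{d+1}(w+2)$. Proposition 8 gives the algorithm of Theorem 1(b).

### Collapsing classes

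A bound is *elementary* if it is at most a tower of exponentials of fixed height.

**Lemma 11.** Let $\mathcal C$ be collapsing. Every $\Sigma$-labelled rooted frame in $\mathcal C$ is bisimilar to one in $\mathcal C$ whose size is elementary in $|\Sigma|$.

*Proof.* Assume first that $\mathbb Z_D\in\mathcal C$. Take $p,-q\in D$ from Lemma 7(3), and a constant $c$ that serves for both in Lemma 7(2).

In a frame of $\mathcal C$, let $X$ be the set of worlds that end a walk of length $c$. It is closed under successors. Call a world of $X$ *live* if it starts an infinite walk, and *dead* otherwise. If a world of $X$ starts a walk of length $q+c$, it lies on a closed walk by Lemma 7(2). So dead worlds start no walk of length $q+c$.

*Structure of the live worlds.* Let $S$ be the restriction of $R$ to live worlds. Every live world has a live successor, and Lemma 7(2) gives
$$S^p\subseteq S,\qquad S^q\subseteq S^{-1}.$$
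Any $S$-edge extends to a walk of length $q$, whose end has an edge back to its start. Therefore
$$S^{-1}\subseteq S^q,\qquad \mathrm{id}\subseteq S^{q+1}.$$

Put $N=(p-1)(q+1)$ and $E=S^N$. Since $p-1$ divides $N$, we have $S^{j+N}\subseteq S^j$ for all $j\ge1$. Thus $E$ is transitive. It is reflexive because $q+1$ divides $N$. It is symmetric because $E^{-1}\subseteq S^{qN}\subseteq E$. Moreover,
$$ESE\subseteq S,\qquad S^{-1}S\subseteq S^{q+1}\subseteq E,$$
where relations are composed from left to right.

So the live successors of a live world $x$ form exactly one $E$-class, and this class depends only on the class $[x]$. Call it $\sigma[x]$. Since $xS^Nx$, the map $\sigma^N$ is the identity.

*Counting types.* The bisimulation type of a dead world is determined by its $(q+c)$-type. Define the *colour* of a live world to be its label together with the set of bisimulation types of its dead successors. The number of colours is elementary.

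Relate two live worlds $x,y$, possibly in different frames, if they have the same colour and, for each $0\le i<N$, the same colours occur in $\sigma^i[x]$ and $\sigma^i[y]$. Together with bisimilarity on dead worlds, this relation is a bisimulation. So the number of possible types of worlds in $X$ is elementary.

Every walk of length $c$ ends in $X$, and a type is determined by its label and its successor types. After $c$ further exponentiations we get an elementary bound $t\ge2$ on the number of all types.

*Selecting a small model.* In each $E$-class, fix one representative of each type occurring there. Select the root. For every selected world, select one successor of each of its successor types, using the fixed representatives for live successors of live worlds.

The induced subframe belongs to $\mathcal C$, since $\Phi$ is universal. Having the same type in the original frame is a bisimulation between the subframe and the original.

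The first $c$ selection steps reach at most $(t+1)^c$ worlds, and those reached at step $c$ lie in $X$. From one world of $X$, the selection reaches at most $Nt$ further live worlds. From any world, it reaches at most $(t+1)^{q+c}$ worlds through dead worlds alone. The total size is $t^{O(1)}$.

If $\mathbb Z_D\notin\mathcal C$, walks have bounded length by Lemma 7(1). Then the argument for dead worlds applies to all worlds. ∎

Enumerate the labelled rooted frames up to this size, test $\Phi$, and identify bisimilar ones. This lists all types and their successor types in elementary time. Proposition 8 now proves Theorem 1(a).

## 5. Hardness for local and forward classes

Let $\mathcal C$ be local or forward. We reduce from the truth of a quantified Boolean formula
$$\Psi=Q_1x_1\dots Q_mx_m\,\theta$$
with $\theta$ in 3-CNF. If $\mathcal C$ is not branching, we allow only existential quantifiers. The source problem is PSPACE-hard in general and NP-hard with this restriction.

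We use four variables $u,a_0,a_1,a_2$, reading subscripts of $a$ modulo 3. Write $u^1=u$ and $u^0=\neg u$, and likewise $x_i^b$. Define *guards*
$$\gamma_{2m}=a_{2m},\qquad \gamma_j=a_j\wedge\Diamond\gamma_{j+1}\quad(1\le j<2m).$$
Pushing negations inward turns $\neg\gamma_j$ into a clause $\bar\gamma_j$. For a clause $\psi$, define the literals
$$\langle j\rangle\psi=\Diamond(\gamma_j\wedge\psi),\qquad [j]\psi=\Box(\bar\gamma_j\vee\psi).$$
Call an edge a *$j$-step* if its target satisfies $\gamma_j$. Then $\langle j\rangle$ and $[j]$ are the diamond and box for $j$-steps. Abbreviate $[i][i+1]\cdots[j]$ to $[i,j]$, which is empty if $i>j$. Define $\langle i,j\rangle$ similarly. Put
$$M_i^b=\langle i\rangle\,[i+1,m+i]\,u^b.$$

The formula $\phi_\Psi$ has the following top clauses:

* $[1,i-1](M_i^0\vee M_i^1)$ for each existential $x_i$;
* $[1,i-1]M_i^0$ and $[1,i-1]M_i^1$ for each universal $x_i$;
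* $[1,m]\bigvee_{x_i^b\in K}\langle m+1,m+i\rangle u^b$ for each clause $K$ of $\theta$.

It is constructible in polynomial time.

**If $\phi_\Psi$ has any model, then $\Psi$ is true.** The existential player follows a walk $y_0,y_1,\dots,y_m$ from the root. In round $i$, if $x_i$ is existential, she chooses $b_i$ such that $y_{i-1}\models M_i^{b_i}$. If $x_i$ is universal, this holds for whichever $b_i$ her opponent chooses. She then takes an $i$-step to a world $y_i$ satisfying $[i+1,m+i]u^{b_i}$.

At the end, $y_m\models[m+1,m+i]u^{b_i}$ for every $i$. Each clause $K$ contains a literal $x_i^b$ with $y_m\models\langle m+1,m+i\rangle u^b$. This forces $b=b_i$, so she wins.

**If $\Psi$ is true, then $\phi_\Psi$ has a model in $\mathcal C$.** Take the tree of a winning strategy, which has height $m$. Below the leaf of each play $(b_1,\dots,b_m)$, attach a path of $m$ nodes whose $i$-th node satisfies $u^{b_i}$. Call the resulting tree $T$. Make $a_j$ true exactly at the depths congruent to $j$ modulo 3.

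By (H), $\mathrm{cl}(T)\in\mathcal C$. Its edges join nodes on a common branch, because either $\mathcal C$ is branching or $T$ is a path.

We claim that the $j$-steps from a node of depth $j-1$ lead exactly to its children. The children satisfy $\gamma_j$, since all leaves have depth $2m$. Conversely, the target of a $j$-step has depth congruent to $j$ modulo 3.

* In the local case its depth is $j-2$, $j-1$ or $j$. So it is $j$.
* In the forward case no edge decreases depth, so its depth is at least $j$. The walk witnessing $\gamma_j$ strictly increases depth $2m-j$ times, so its depth is at most $j$.

The target is therefore a child. By the claim, all top clauses hold at the root.

**Width.** Delete the four variables and all vertices belonging to guards. What remains of each top clause is a path or a subdivided star, of pathwidth at most 2. The guards, without the variables, consist of caterpillars attached by single edges. By (P), restoring them gives pathwidth at most 4. Restoring the variables gives pathwidth at most 8. This proves the hardness in Theorem 1(b).

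**Depth.** Let $\mathcal C$ be forward. Take $p\ge2$ in $D$ and $c$ from Lemma 7(2). Any walk of length at least $p+2c$ can be shortened by $p-1$ without changing its ends. So Lemma 5 applies with $h=p+2c-1$. The formula $\phi_\Psi^{(h)}$ has depth at most $h+1$ and pathwidth at most $9h+1$. This proves Theorem 1(c), and Lemma 7(4) completes the proof of Theorem 1. ∎

For transitive frames we can take $h=1$. This gives PSPACE-hardness for K4 and S4 at depth 2 and pathwidth at most 10.

**Remark.** NP-hardness with these two bounds holds for every class of transitive frames, Horn or not, that has arbitrarily long chains $y_0Ry_1R\cdots Ry_{2m}$ without backward edges. Put the path model on such a chain and make every $a_j$ false elsewhere. The forward-case argument is unchanged. For these classes, [15] obtained W[1]-hardness.

## 6. Proof of Theorem 2

For $d\ge2$ and $x\ge0$ we have
$$\exp_d(x)^2\le\exp_d(x+1).\tag{1}$$
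This is an equality for $d=2$ and follows by induction for larger $d$. The upper bounds follow from Theorem 1(b), using (1) to absorb the constant exponent when $d\ge2$.

For the lower bounds, let $\theta$ be a 3-CNF formula on $x_1,\dots,x_N$, with $N$ large. Let $k$ be least such that $\exp_d(k)\ge N$. We use variables $u_1,\dots,u_k,a_0,a_1,a_2$, again reading subscripts of $a$ modulo 3.

Let $\mathcal T_0$ be the set of the $2^k$ complete conjunctions of literals on $u_1,\dots,u_k$. For $\sigma\in\mathcal T_j$, put
$$L_\sigma=\Diamond(a_j\wedge\sigma),\qquad \bar L_\sigma=\Box(\neg a_j\vee\bar\sigma),$$
where $\bar\sigma$ is the clause formed by the complements of the conjuncts of $\sigma$. The literals $L_\sigma$ and $\bar L_\sigma$ are complementary. Let $\mathcal T_{j+1}$ consist of all conjunctions
$$\bigwedge_{\sigma\in S}L_\sigma\wedge\bigwedge_{\sigma\in\mathcal T_j\setminus S}\bar L_\sigma\qquad(S\subseteq\mathcal T_j).$$
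The set $\mathcal T_j$ has $\exp_{j+1}(k)$ members. They have modal depth $j$ and are mutually exclusive.

Choose distinct $\sigma_1,\dots,\sigma_N\in\mathcal T_{d-1}$. Obtain $\phi$ from $\theta$ by replacing $x_i$ with $L_{\sigma_i}$ and $\neg x_i$ with $\bar L_{\sigma_i}$. This is a modal CNF formula of depth $d$.

For $j\le d-2$ we have
$$|\mathcal T_j|\le\exp_{d-1}(k)\le\exp_d(k-1)<N,$$
so $\phi$ is constructible in time $N^{O(d)}$. Deleting the $k+3$ variables from $G(\phi)$ leaves a forest. Hence we may take $w=k+4$.

**Correctness.** In any model of $\phi$, the truth values of the $L_{\sigma_i}$ satisfy $\theta$.

Conversely, for $\sigma\in\mathcal T_j$ define a tree $T_\sigma$ whose root has *rank* $j$. For $j=0$ it is a single node satisfying $\sigma$. For $j>0$, the subtrees of the root are the trees $T_{\sigma'}$ for $\sigma'$ in the set $S$ defining $\sigma$. Given a satisfying assignment of $\theta$, let $T$ have a root of rank $d$ with subtrees $T_{\sigma_i}$ for the true variables $x_i$. At rank $j$, make $a_j$ true and the other two $a$-variables false.

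By (H), $\mathrm{cl}(T)\in\mathcal C$. Since $\mathcal C$ is local and branching, the successors of a node of rank $j+1$ that satisfy $a_j$ are exactly its children. By induction on rank, the root of each copy of $T_\sigma$, for $\sigma\in\mathcal T_j$, satisfies $\sigma$ and hence no other member of $\mathcal T_j$. Thus $L_{\sigma_i}$ holds at the root of $T$ iff $x_i$ is true. So $\phi$ holds there.

**Running time.** If $d=1$, then $2^w<32N$. An algorithm running in time $2^{o(2^w)}n^{O(1)}$ would solve 3-SAT in time $2^{o(N)}$.

If $d\ge2$, inequality (1) gives $\exp_d(k-2)^2\le\exp_d(k-1)<N$. Hence
$$\exp_{d+1}(w-6)=2^{\exp_d(k-2)}<2^{\sqrt N},$$
and an algorithm with this parameter dependence would also contradict ETH. ∎

## 7. Proof of Theorem 3

Satisfiability over K4 and S4 is in PSPACE [9]. The pathwidth statement was proved in Section 5.

### Hardness

Chagrov and Rybakov [4] proved that satisfiability is PSPACE-hard for variable-free formulas over K4, and for one-variable formulas over S4. For S4 see also Halpern [5].

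Put such a formula $\psi$ in negation normal form. Introduce a variable $y_s$ for each node $s$ of its syntax tree. Let $\phi$ consist of $\Diamond y_{\mathrm{root}}$ and the following clauses.

| Node $s$ | Clauses |
|---|---|
| $\top$ | none |
| $\bot$ | $\Box\neg y_s$ |
| propositional literal $l$ | $\Box(\neg y_s\vee l)$ |
| $t\wedge t'$ | $\Box(\neg y_s\vee y_t)$ and $\Box(\neg y_s\vee y_{t'})$ |
| $t\vee t'$ | $\Box(\neg y_s\vee y_t\vee y_{t'})$ |
| $\Box t$ | $\Box(\neg y_s\vee\Box y_t)$ |
| $\Diamond t$ | $\Box(\neg y_s\vee\Diamond y_t)$ |

In a transitive model of $\phi$, the set of successors of the root is closed under successors. By induction on $s$, the variable $y_s$ implies the subformula at $s$ throughout that set. Hence $\psi$ is satisfiable.

Conversely, take a model of $\psi$ and add a new reflexive root that sees every world. This preserves transitivity and reflexivity. Interpreting each $y_s$ by its subformula satisfies $\phi$.

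The formula $\phi$ has depth 2. Apart from the variable of $\psi$, if there is one, $G(\phi)$ is a tree: each clause in the table contributes a tree joining $y_s$ to the variables of some children of $s$, and each child is used once. So the treewidth is 1 for K4 and at most 2 for S4.

### Depth one

A formula of depth at most 1 depends only on the valuations at the root and its successors. If it is satisfiable, it is therefore satisfiable on a star, which is transitive. If it has a reflexive model, it has one on a star with all loops added. So on these formulas K4 agrees with K, and S4 agrees with T. Theorem 1(b) gives linear time for fixed $w$.

### S4 on forests

We give a linear-time algorithm for $w=1$ that works for unbounded depth. It uses two known facts.

The first is Lyndon interpolation for S4 [11]. If $A\to B$ is valid, there is a formula $I$ with $A\to I$ and $I\to B$ valid, such that every variable occurring positively (negatively) in $I$ occurs positively (negatively) in both $A$ and $B$.

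The second is due to Moraschini [13]. Up to S4-equivalence there are finitely many *positive* formulas in one variable $v$, that is, formulas built from $v,\top,\bot$ using $\wedge,\vee,\Box,\Diamond$.

Here is a short proof of the second fact. Consider the finite bounded lattice generated by
$$\Box v,\quad v;\qquad \Box\Diamond\Box v,\quad\Diamond\Box v;\qquad\Box\Diamond v,\quad\Diamond\Box\Diamond v,\quad\Diamond v.$$
By duality it suffices to show that this lattice is closed under $\Box$. Since $\Box$ distributes over $\wedge$, it suffices to treat a nonempty disjunction $\beta$ of generators.

* If $\beta$ uses the third group, it lies between $\Box\Diamond v$ and $\Diamond v$. So $\Box\beta\equiv\Box\Diamond v$.
* Otherwise, if it uses the second group, it lies between $\Box\Diamond\Box v$ and $v\vee\Diamond\Box v$. Under $\Box\beta$, a successor refuting $\Diamond\Box v$ would satisfy $\Box v$, which is impossible. So $\Box\beta\equiv\Box\Diamond\Box v$.
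* Otherwise $\Box\beta\equiv\Box v$.

Now let $G(\phi)$ be a forest, and reject if there is an empty top clause. By Lemma 5 we may work with $\phi^{(1)}$. Call its conjuncts *constraints*. The graph joining constraints to their variables is $G(\phi)$.

Delete the constraints containing $v\vee\neg v$, so that each variable occurs at most once per constraint. Split long disjunctions $\beta\vee\beta'$ into $\beta\vee y$ and $\neg y\vee\beta'$ with $y$ new, keeping the outer box if there is one. This preserves satisfiability and the forest structure. We may therefore assume that each constraint has at most three variables.

A *message on $v$* is a positive formula in $v$ or in $\neg v$, taken from a fixed finite set of representatives. We maintain a set of messages for each variable, initially empty. Root each tree of the forest at a variable.

Take a deepest remaining constraint, with parent $v$. Let $A$ be its conjunction with the messages on its other variables. Let $B$ be the conjunction of all other constraints and messages. Then $A$ and $B$ share at most the variable $v$, which occurs exactly once in $A$.

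Replace $A$ by all the messages on $v$ that it implies. If $A\wedge B$ is satisfiable, so is the result. If it is unsatisfiable, a Lyndon interpolant for $A\to\neg B$ is equivalent to one of these messages, so the result is unsatisfiable. Up to renaming there are finitely many possibilities for $A$. The step is therefore a lookup in a fixed table.

At the end, only messages on the root variables remain. Every variable-free formula is S4-equivalent to $\top$ or $\bot$. By interpolation, satisfiable formulas on disjoint sets of variables are thus jointly satisfiable. One more lookup for each root variable decides the instance. ∎

## 8. Proof of Theorem 4

In a Euclidean frame, every world with a predecessor is reflexive, and $R$ is an equivalence relation on those worlds. Its classes are the *clusters*. The successors of any world lie in one cluster. So the subframe generated by a world has one of three forms:

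* a single irreflexive world;
* a cluster consisting of the root and $b\ge0$ other worlds;
* an irreflexive root that sees $a\ge1$ worlds of a cluster with $b\ge0$ further worlds.

Satisfiability is monotone in $a$ and $b$, because duplicating a world gives a bisimilar model. To increase $b$ in the third form, give the duplicate no edge from the root. A formula satisfiable with infinite $a$ or $b$ is also satisfiable with finite values no larger: in each part, keep one world for each valuation that occurs.

For each form, we may therefore replace the sizes occurring in $\mathcal E$ by the set of all finite sizes they dominate. By Dickson's lemma, a downward closed set of pairs of natural numbers is a finite union of boxes
$$\{a\le A,\ b\le B\},\qquad A,B\in\mathbb N\cup\{\infty\}.$$
These boxes depend only on $\mathcal E$, and we treat each separately. By monotonicity, we fix each bounded coordinate at its bound and let each unbounded coordinate range over the positive integers.

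Each resulting class $\mathcal P$ is described by finitely many *blocks*. A *single* block contains one world, and a *free* block contains any positive finite number of worlds. The root forms a single block. Whether $xRy$ holds depends only on the blocks of $x$ and $y$.

Define the type of a labelling to be the list of the sets of labels occurring in the blocks. Equal types give bisimilar models, so (T1) holds. Call three types $\rho$-compatible if, in each block, every label from any of the three sets extends to a triple in $\rho$ drawn from the three sets. Then (T2) is immediate.

For (T3), let each block of $F$ consist of those triples of worlds from the corresponding blocks of $F_0,F_1,F_2$ whose labels lie in $\rho$. By compatibility, the three projections are surjective on every block. So single blocks remain single, free blocks are nonempty, and the projections preserve the type of every labelling.

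This type system has cost $2^{O(2^w)}$. If clusters have bounded size, there are no free blocks and the cost is $2^{O(w)}$. Proposition 8 gives both upper bounds.

If cluster sizes are unbounded, use the formula of Section 6 with $d=1$. Any model of it yields a satisfying assignment of $\theta$. Conversely, given such an assignment, take a cluster with at least $N$ worlds. For each true $x_i$, make $a_0\wedge\sigma_i$ true at a separate world of the cluster, and make $a_0$ false everywhere else. The formula then holds in the cluster. Since $2^w<32N$, the lower bound follows. ∎

## References

1. A. Achilleos, M. Lampis, V. Mitsou. Parameterized modal satisfiability. *Algorithmica* 64 (2012). arXiv:0912.4941.
2. N. Bezhanishvili, B. ten Cate, R. Iemhoff. Six proofs of interpolation for the modal logic K. arXiv:2510.16398.
3. H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25 (1996).
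4. A. V. Chagrov, M. N. Rybakov. How many variables does one need to prove PSPACE-hardness of modal logics? *Advances in Modal Logic* 4 (2003), 71–82.
5. J. Y. Halpern. The effect of bounding the number of primitive propositions and the depth of nesting on the complexity of modal logic. *Artificial Intelligence* 75 (1995).
6. E. Hemaspaandra, H. Schnoor. On the complexity of elementary modal logics. *STACS* 2008. arXiv:0802.1884.
7. R. Impagliazzo, R. Paturi. On the complexity of $k$-SAT. *J. Comput. Syst. Sci.* 62 (2001).
8. T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. *FOCS* 2021.
9. R. E. Ladner. The computational complexity of provability in systems of modal propositional logic. *SIAM J. Comput.* 6 (1977).
10. M. Lück, A. Meier, I. Schindler. Parametrised complexity of satisfiability in temporal logic. *ACM Trans. Comput. Log.* 18 (2017). See also arXiv:1410.4044 and arXiv:1504.06187.
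11. L. L. Maksimova. The Lyndon interpolation theorem in modal logics (in Russian). In *Mathematical Logic and the Theory of Algorithms*, Nauka, Novosibirsk, 1982. See also M. Fitting, *Proof Methods for Modal and Intuitionistic Logics*, Reidel, 1983.
12. J. Michaliszyn, J. Otop, E. Kieroński. On the decidability of elementary modal logics. *ACM Trans. Comput. Log.* 17 (2015).
13. T. Moraschini. Varieties of positive modal algebras and structural completeness. *Rev. Symb. Log.* 12 (2019).
14. M. C. Nagle. The decidability of normal K5 logics. *J. Symb. Log.* 46 (1981).
15. M. Praveen. Does treewidth help in modal satisfiability? arXiv:1006.2461 (2010). Journal version: *ACM Trans. Comput. Log.* 14 (2013).
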